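\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study the defocusing fourth order nonlinear Schr\"odinger equation for data of arbitrary size in a weighted energy space. In every dimension $n$, and for every mass-subcritical power $p$, we show that nonzero solutions scatter if and only if $p>1+\frac2n$. In three dimensions we allow a repulsive potential, and we prove that large solutions of the cubic equation decay in $L^\infty$ at the linear rate $|t|^{-\frac34}$. The main tool is a monotonicity formula which takes the place of the pseudoconformal law.
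\end{abstract}

\title[Decay and scattering for fourth order Schr\"odinger]{On the defocusing fourth order Schr\"odinger equation: large data decay estimates and the sharp scattering threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider the defocusing fourth order Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t=Hu+|u|^{p-1}u,\qquad u(0)=u_0,\qquad H:=H_0+V,\qquad H_0:=\Delta^2-\mu\Delta,
\end{equation}
where $x\in\R^n$ and $\mu\ge0$. Equations of this type go back to the models of Karpman \cite{K} and Karpman and Shagalov \cite{KS} for light beams in Kerr media, where the nonlinearity is cubic.

Much is known about the linear flow. The free kernel was estimated by Ben-Artzi, Koch and Saut \cite{BKS}. For $\Delta^2+V$ on $\R^3$, Erdo\u{g}an, Green and Toprak \cite{EGT} classified the zero energy obstructions and proved that
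\begin{equation}\label{EGT}
\|e^{-itH}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\frac34}
\end{equation}
if $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>5$, there are no positive eigenvalues, and zero is regular. See \cite{GG,EGG} for later developments. The intended use of such bounds is in nonlinear problems. By themselves they control only small solutions. In this paper we ask whether large solutions of \eqref{NLS} decay and scatter as well.

The existing large data theory concerns powers $p\ge1+\frac8n$, that is, at or above the mass-critical power of $\Delta^2$. We refer to Pausader \cite{P1,P2}, Miao, Xu and Zhao \cite{MXZ}, Pausader and Shao \cite{PS}, and Pausader and Xia \cite{PX}. See \cite{FWY,Nak} for potentials and \cite{IKN} for the focusing sign. For $p<1+\frac8n$ the scattering theorems we know of are for small data, see for example \cite{HMN,AHN}. This range contains the cubic equation in dimensions one, two and three.

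For the second order equation the corresponding question has a classical answer. Tsutsumi and Yajima \cite{TY} proved scattering in $L^2$ for large weighted data when $p>1+\frac2n$, and convergence in the energy space was obtained in \cite{BGTV}. There is no scattering when $p\le1+\frac2n$, \cite{Gl,Str,Bar}. The positive results rest on the pseudoconformal law of Ginibre and Velo \cite{GV}. This law comes from a symmetry that $\Delta^2$ does not have.

To state our results we let $\la x\ra=(1+|x|^2)^{\frac12}$ and
$$
\Sigma:=\{f\in H^2(\R^n):\ |x|^{\frac23}f\in L^2(\R^n)\}.
$$
The following hypotheses are in force throughout the paper.

\begin{assumption}\label{assume}
We have $n\ge1$, $\mu\ge0$, $p>1$ and $(n-4)p<n+4$. If $\mu=0$ and $n\le2$, then also $p<1+\frac8n$. Either $V\equiv0$, or else $n=3$, $\mu=0$, and $V$ is a real-valued $C^1$ function with
\begin{equation}\label{Vhyp}
x\cdot\nabla V\le0,\qquad |V(x)|+|x\cdot\nabla V(x)|\les\la x\ra^{-\beta}\quad\text{for some }\beta>5.
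\end{equation}
\end{assumption}

Under these hypotheses \eqref{NLS} is globally well-posed in $H^2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of \eqref{NLS} with $u_0\in\Sigma$.
\begin{enumerate}[i)]
\item If $p>1+\frac2n$, then there are $u_\pm\in H^2$ such that
$$
\lim_{t\to\pm\infty}\|u(t)-e^{-itH_0}u_\pm\|_{H^2}=0.
$$
\item If $p\le1+\frac2n$ and $u_0\ne0$, then $e^{itH_0}u(t)$ has no limit in $L^2$ as $t\to+\infty$ or as $t\to-\infty$.
\item Let $n=3$, $\mu=0$ and $p=3$. If \eqref{Vhyp} holds for every $\beta$ and $u_0\in\Sigma\cap L^1$, then
$$
\|u(t)\|_{L^\infty}\les\la t\ra^{-\frac34},
$$
with a constant depending on $u_0$ and $V$.
\end{enumerate}
\end{theorem}

No smallness or symmetry is required of $u_0$ or $V$. Parts i) and ii) decide the scattering problem in $\Sigma$ for all mass-subcritical powers. Part iii) extends the rate in \eqref{EGT} to large solutions of the cubic equation. The condition $x\cdot\nabla V\le0$ cannot be weakened to $V\ge0$, see Remark~\ref{rmk:sign}. We do not treat potentials with bound states.

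The proof is based on a monotone quantity. When $\mu=0$, $V=0$ and $n\ge3$, it is
$$
\Phi(t)=tE-\im\int\bar u\,x\cdot\nabla u\,dx+\frac{3}{4^{4/3}}\,t^{-\frac13}\int|x|^{\frac43}|u|^2\,dx,
$$
where $E$ is the energy. We show that $\Phi(t)\ge\frac{2t}{p+1}\|u(t)\|_{p+1}^{p+1}$, and that
\begin{equation}\label{mono}
t^\kappa\Phi(t)\ \text{ is nonincreasing if }\ \kappa\le\tfrac{n(p-1)}2-1\ \text{ and }\ \kappa<2-\sqrt3.
\end{equation}
The mechanism is convexity. Let $\omega(\xi)=|\xi|^4$, and let $\eta$ be the frequency whose group velocity is $x/t$. The quadratic part of $\Phi/t$ has the nonnegative symbol
$$
\omega(\xi)-\omega(\eta)-\nabla\omega(\eta)\cdot(\xi-\eta).
$$
The quadratic part of $-\Phi'$ has the same symbol with $\xi$ and $\eta$ exchanged. For $\omega(\xi)=|\xi|^2$ the two symbols coincide, and this is the pseudoconformal law. For $|\xi|^4$ they are comparable, with constant $2-\sqrt3$. A weighted Hardy inequality shows that the comparison holds for the operators, with no error term, when $n\ge3$. For the cubic equation on $\R^3$ we obtain $\|u(t)\|_4^4\les t^{-\gamma}$ for all $\gamma<3-\sqrt3$. This is faster than the scale invariant rate $t^{-\frac54}$, which is what allows us to apply the linear theory.

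Observables built from solutions of a Hamilton--Jacobi equation are familiar in linear scattering theory, see \cite{DG}. Our passage from decay to scattering adapts the argument of \cite{TY}, and the proof of ii) adapts those of \cite{Gl,Bar}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:free} introduces the phase of the free evolution. In Section~\ref{sec:mono} we prove the monotonicity formula. In Sections~\ref{sec:decay} and \ref{sec:pert} we deduce decay estimates, first without and then with a potential. Parts i) and ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:class}, and part iii) in Section~\ref{sec:cubic}.

\section{Notation}\label{sec:notation}

We write $\la f,g\ra=\int f\bar g$, $\|\cdot\|_q$ for the $L^q$ norm, and $\|\cdot\|=\|\cdot\|_2$. The Fourier transform is unitary, and $B_R=\{|x|<R\}$. We fix a smooth radial function $0\le\chi\le1$ which equals $1$ on $B_1$ and vanishes outside $B_2$, and let $\widetilde\chi=1-\chi$. Implicit constants may depend on $n,p,\mu,V$, on the exponent $\kappa$, and, in estimates on the solution, on $u_0$. We set
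$$
F(u)=|u|^{p-1}u,\qquad N=\frac2{p+1}\int|u|^{p+1},\qquad \nu=\frac{n(p-1)}2-1,\qquad W=-x\cdot\nabla V.
$$
Thus $p>1+\frac2n$ means $\nu>0$. We have $W\ge0$, and $V\ge0$ because $V(x)=\int_1^\infty W(\lambda x)\frac{d\lambda}\lambda$ for $x\ne0$. For a real function $\Theta$ we define the symmetric operator
$$
\Gamma_\Theta=-i\big(\nabla\Theta\cdot\nabla+\tfrac12\Delta\Theta\big).
$$

For $u_0\in H^2$, equation \eqref{NLS} has a unique solution $u\in C(\R;H^2)\cap C^1(\R;H^{-2})$. It conserves $\|u\|$ and
$$
E=\|\Delta u\|^2+\mu\|\nabla u\|^2+\int V|u|^2+N.
$$
For $V=0$ this is in \cite{P1}. For $V\neq0$ it follows from the existence theory in \cite[Chapter~3]{Caz}, uniqueness being immediate from $H^2(\R^3)\subset L^\infty$. In particular $u$ is bounded in $H^2$. Since $\bar u(-t)$ is also a solution, we consider only $t>0$.

We distinguish three cases:
$$
\text{(a) }\mu=0,\ n\ge3;\qquad\quad\text{(b) }\mu=0,\ n\le2;\qquad\quad\text{(c) }\mu>0.
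$$
A nonzero potential occurs only in case (a).

\section{The Free Evolution}\label{sec:free}

Let $\omega(\xi)=|\xi|^4+\mu|\xi|^2$. The map $\nabla\omega(\xi)=(4|\xi|^2+2\mu)\xi$ is a homeomorphism of $\R^n$ and a diffeomorphism of $\R^n\setminus\{0\}$. We denote its inverse by $\xi(v)$ and set
$$
L(v)=v\cdot\xi(v)-\omega(\xi(v))=3|\xi(v)|^4+\mu|\xi(v)|^2,\qquad S_0(t,x)=tL(x/t).
$$
Then $\nabla L(v)=\xi(v)$. If $\mu=0$, then $\xi(v)=4^{-\frac13}|v|^{-\frac23}v$ and $S_0(t,x)=L(t^{-\frac14}x)$. If $\mu>0$, then $\xi(v)$ is smooth, $|\xi(v)|\sim|v|\la v\ra^{-\frac23}$, and $|\nabla^k\xi(v)|\les\la v\ra^{\frac13-k}$. We define unitary operators on $L^2$ by
$$
U(t)g(x)=e^{iS_0(t,x)}t^{-\frac n2}g(x/t),\qquad
\Omega f(v)=e^{-i\pi n/4}\big(\det\nabla^2\omega(\xi(v))\big)^{-\frac12}\widehat f(\xi(v)).
$$
Changing variables gives $\||\xi(v)|^2\Omega f\|=\|\Delta f\|$.

\begin{lemma}\label{lem:free}
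If $\widehat f\in C_c^\infty(\R^n\setminus\{0\})$, then $U(t)^{-1}e^{-itH_0}f\to\Omega f$ in $L^2\cap L^\infty$ as $t\to\infty$. The convergence holds in $L^2$ for every $f\in L^2$.
\end{lemma}

\begin{proof}
We have $e^{-itH_0}f(tv)=(2\pi)^{-\frac n2}\int e^{it(v\cdot\xi-\omega(\xi))}\widehat f(\xi)\,d\xi$, and $\nabla^2\omega$ is positive definite on the support of $\widehat f$. We use stationary phase for $v$ near $\nabla\omega(\operatorname{supp}\widehat f\,)$ and integrate by parts for other $v$. This gives $U(t)^{-1}e^{-itH_0}f=\Omega f+O(t^{-1}\la v\ra^{-n})$ for $t\ge1$. The second claim follows by density.
\end{proof}

In cases (a) and (c) we let $S=S_0$. In case (b) we smooth the phase near the origin. We fix a smooth radial function $\sigma$ which equals $L$ outside $B_1$ and satisfies $\partial_r\sigma\sim r$ on $B_1$, and we let $S(t,x)=\sigma(t^{-\frac14}x)$. In all cases we put
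$$
\eta=\nabla S,\qquad \rho=|\eta|/|x|.
$$
The identities
\begin{equation}\label{HJ}
\frac xt=(4|\eta|^2+2\mu)\eta,\qquad \frac St=3|\eta|^4+\mu|\eta|^2,\qquad -S_t=|\eta|^4+\mu|\eta|^2
\end{equation}
hold everywhere in cases (a) and (c), and for $|x|\ge t^{\frac14}$ in case (b). The size of $\rho$ is given by
\begin{equation}\label{rho}
\text{(a) }\rho=(4t)^{-\frac13}|x|^{-\frac23},\qquad
\text{(b) }\rho\sim t^{-\frac12}\la t^{-\frac14}x\ra^{-\frac23},\qquad
\text{(c) }\rho\sim t^{-1}\la x/t\ra^{-\frac23},
\end{equation}
and in all cases
\begin{equation}\label{Sbounds}
|\nabla^2S|\les\rho,\qquad \big|\Delta|\eta|^2\big|\les\rho^2.
\end{equation}

\section{The monotonicity formula}\label{sec:mono}

We begin with two identities for solutions. All time derivatives below are those of locally absolutely continuous functions.

Let $m_k=(\la x\ra/\la x/k\ra)^{\frac13}$ for $k\ge1$. Since $|\Delta m_k^2|\les1$ uniformly in $k$, an integration by parts gives
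\begin{equation}\label{interp}
\|m_k\nabla f\|^2\le\|m_k^2f\|\,\|\Delta f\|+C\|f\|^2,\qquad f\in H^2.
\end{equation}
Hence $\la x\ra^{\frac13}\nabla f\in L^2$ for $f\in\Sigma$. When $n\ge3$, Hardy's inequality also gives $|x|^{-\frac23}f\in L^2$. It follows that multiplication by $e^{\pm iS}$ is bounded on $\Sigma$, locally uniformly in $t>0$. We also note that $C_c^\infty$ is dense in $\Sigma$.

\begin{lemma}\label{lem:mass}
If $u_0\in\Sigma$, then $u\in L^\infty_{loc}(\R;\Sigma)$. Let $\Theta$ be either $S$, or a smooth real function such that $|\Theta|+|\Theta_t|\les\la x\ra^{\frac43}$, $|\nabla\Theta|\les\la x\ra^{\frac13}$ and $|\nabla^2\Theta|\les1$, locally uniformly in $t>0$. Then
\begin{equation}\label{massid}
\frac d{dt}\int\Theta|u|^2=\int\Theta_t|u|^2+\re\la(-4\Delta+2\mu)u,\Gamma_\Theta u\ra.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Theta_t$ is bounded and that multiplication by $\Theta$ is bounded on $H^2$. The left side is then $\int\Theta_t|u|^2+2\re\la u_t,\Theta u\ra$. The terms $Vu$ and $F(u)$ do not contribute, and \eqref{massid} follows from $[\Delta,\Theta]=2i\Gamma_\Theta$.

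Take $\Theta=m_k^4$, for which $|\nabla\Theta|\les m_k$ and $|\nabla^2\Theta|\les1$ uniformly in $k$. By \eqref{interp},
$$
\Big|\frac d{dt}\|m_k^2u\|^2\Big|\les1+\|m_k^2u\|^{\frac12}.
$$
Letting $k\to\infty$ gives $u\in L^\infty_{loc}(\R;\Sigma)$. For general $\Theta$ we apply \eqref{massid} to $\chi(x/k)\Theta$, integrate in time, and use dominated convergence.
\end{proof}

For a real function $\psi$ let $b=\psi x$, $\Lambda=b\cdot\nabla+\frac12\dv b$, and $A_\psi[f]=\im\int\bar f\,b\cdot\nabla f$. Then
\begin{equation}\label{comm}
[\Delta,\Lambda]=2\sum_{j,k}(\partial_jb_k)\partial_j\partial_k+(\Delta b+\nabla\dv b)\cdot\nabla+\tfrac12\Delta\dv b.
\end{equation}
We write $A$ for $A_\psi$ with $\psi\equiv1$. The integral $A[f]$ converges absolutely for $f\in\Sigma$.

\begin{lemma}\label{lem:virial}
If $u_0\in\Sigma$ and $\psi\in C_c^\infty$ is real, then
\begin{align}
\frac d{dt}A_\psi[u]&=\re\la(2\Delta-\mu)u,[\Delta,\Lambda]u\ra+\int\psi W|u|^2+\frac{p-1}{p+1}\int(\dv b)|u|^{p+1},\label{locvir}\\
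\frac d{dt}A[u]&=4\|\Delta u\|^2+2\mu\|\nabla u\|^2+\int W|u|^2+(1+\nu)N.\label{vir}
\end{align}
\end{lemma}

\begin{proof}
The operator $\Lambda$ is skew-symmetric and $A_\psi[f]=\la-i\Lambda f,f\ra$. If $f$ is smooth and $if_t=H_0f+g$, it follows that
$$
\frac d{dt}A_\psi[f]=2\re\la H_0f+g,\Lambda f\ra=\re\la(2\Delta-\mu)f,[\Delta,\Lambda]f\ra+2\re\la g,\Lambda f\ra.
$$
We apply this to spatial mollifications of $u$, integrate in time, and pass to the limit. Only the nonlinear term needs comment. If $n\le4$, then $F(u)\in L^\infty_tL^2_x$. If $n\ge5$, let $r=p+1$ and $\frac4q+\frac nr=\frac n2$, so that $q>2$. The Strichartz estimates of \cite{P1} for the pair $(q,r)$, applied to $\delta_hu=u(\cdot+h)-u$ on a short interval $I$, give
$$
\|\delta_hu\|_{L^q_IL^r}\les|h|+|I|^{1-\frac2q}\|\delta_hu\|_{L^q_IL^r}.
$$
Thus $\nabla u\in L^q_{loc}L^r$, while $F(u)\in L^\infty_tL^{r'}$. In either case we may pass to the limit, and integrating by parts in $2\re\la Vu+F(u),\Lambda u\ra$ gives \eqref{locvir}. Taking $\psi=\chi(x/k)$ and $k\to\infty$ gives \eqref{vir}.
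\end{proof}

For $t>0$ and $f\in\Sigma$ we define the quadratic forms
\begin{align*}
\cA[f]&=\|\Delta f\|^2+\mu\|\nabla f\|^2-\frac1tA[f]+\frac1t\int S|f|^2,\\
\cB[f]&=3\|\Delta f\|^2+\mu\|\nabla f\|^2-\re\la(-4\Delta+2\mu)f,\Gamma_Sf\ra-\int S_t|f|^2.
\end{align*}
With $w=e^{-iS}f$, we also define
$$
J[f]=\|\rho w\|^2,\qquad \cD[f]=\|\Delta w\|^2+\||\eta|\nabla w\|^2+\mu\|\nabla w\|^2+J[f].
$$
When the argument is omitted it is $u(t)$. The basic quantity of this paper is
\begin{equation}\label{Phi}
\Phi(t)=tE-A[u]+\int S|u|^2=t\Big(\cA+N+\int V|u|^2\Big).
\end{equation}
Subtracting \eqref{vir} from $E$ and adding \eqref{massid} with $\Theta=S$, we find
$$
\Phi'=-\cB-\nu N+\int(V-W)|u|^2.
$$
Hence, for every real $\kappa$,
\begin{equation}\label{dPhi}
t^{-\kappa}\frac d{dt}\big(t^\kappa\Phi\big)=-(\cB-\kappa\cA)-(\nu-\kappa)N+\int\big((1+\kappa)V-W\big)|u|^2.
\end{equation}
The next proposition gives this identity a sign.

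\begin{prop}\label{prop:coercive}
Let $\kappa<2-\sqrt3$. There are constants $c>0$ and $C_0\ge0$ such that, for all $t>0$ and $f\in\Sigma$,
$$
|\cA[f]|\les\cD[f],\qquad \cA[f]\ge c\cD[f]-C_0J[f],\qquad (\cB-\kappa\cA)[f]\ge c\cD[f]-C_0J[f].
$$
In case (a) one may take $C_0=0$.
\end{prop}

\begin{proof}
Let $w=e^{-iS}f$, $Y=\Gamma_Sw$, $X=-\Delta w+2Y$ and $P=\||\eta|\nabla w\|$. A direct calculation gives
\begin{equation}\label{conj}
-\Delta f=e^{iS}(X+|\eta|^2w),\qquad \Gamma_Sf=e^{iS}(Y+|\eta|^2w).
\end{equation}
By \eqref{Sbounds}, $\|Y\|\le P+CJ^{\frac12}$. Consequently
\begin{equation}\label{Dequiv}
\cD\sim\|X\|^2+P^2+\mu\|\nabla w\|^2+J.
\end{equation}
We set
$$
G=\re\la X-2Y,|\eta|^2w\ra=\re\la-\Delta w,|\eta|^2w\ra=P^2-\frac12\int\big(\Delta|\eta|^2\big)|w|^2.
$$
This integration by parts, and the one below, are valid for $w\in C_c^\infty$ and extend to $\Sigma$ by density.

Assume first that \eqref{HJ} holds everywhere. Then $t^{-1}A[f]=\re\la\Gamma_Sf,(4|\eta|^2+2\mu)f\ra$. In both $\cA$ and $\cB$ the terms containing $\mu$ add up to
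$$
\mu\Big(\|\nabla f\|^2-2\la\Gamma_Sf,f\ra+\int|\eta|^2|f|^2\Big)=\mu\|\nabla w\|^2.
$$
With $g=|\eta|^2w$, the remaining terms of $\cA$ and $\cB$ are respectively
$$
\|X+g\|^2-4\re\la Y+g,g\ra+3\|g\|^2,\qquad 3\|X+g\|^2-4\re\la X+g,Y+g\ra+\|g\|^2.
$$
Expanding, we obtain
\begin{equation}\label{AB}
\begin{aligned}
\cA&=\|X\|^2+2G+\mu\|\nabla w\|^2,\\
\cB-\kappa\cA&=(3-\kappa)\|X\|^2-4\re\la X,Y\ra+2(1-\kappa)G+(1-\kappa)\mu\|\nabla w\|^2.
\end{aligned}
\end{equation}
Since $\kappa<2-\sqrt3$, we have $(3-\kappa)(1-\kappa)>2$. Therefore
\begin{equation}\label{quad}
(3-\kappa)\alpha_1^2-4\alpha_1\alpha_2+2(1-\kappa)\alpha_2^2\gtrsim\alpha_1^2+\alpha_2^2,\qquad\alpha_1,\alpha_2\in\R.
\end{equation}

In case (c) we have $G=P^2+O(J)$. The proposition follows from \eqref{Dequiv}, \eqref{AB}, \eqref{quad} with $(\alpha_1,\alpha_2)=(\|X\|,P)$, and Young's inequality.

In case (b) the identities \eqref{HJ} fail only for $|x|\le t^{\frac14}$. There $\rho\sim t^{-\frac12}$, and
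$$
\Big|\frac xt-4|\eta|^2\eta\Big|\les\rho|\eta|,\qquad |\eta|^2\les\rho,\qquad \frac{|S|}t+|S_t|\les\rho^2.
$$
Since $|\nabla f|\le|\nabla w|+|\eta||w|$, the formulas \eqref{AB} hold up to errors $O(PJ^{\frac12}+J)$. We conclude as in case (c).

In case (a) we compute the lower order terms exactly. Here $\eta=\rho x$, and $\rho$ is homogeneous of degree $-\frac23$ in $x$. Thus
$$
\Delta S=\big(n-\tfrac23\big)\rho,\qquad \Delta|\eta|^2=\tfrac23\big(n-\tfrac43\big)\rho^2,\qquad 2\re\int\rho^2\bar w\,x\cdot\nabla w=-\big(n-\tfrac43\big)J.
$$
It follows that $G=P^2-\frac13(n-\frac43)J$ and
$$
\|Y\|^2=\Big\|\rho\Big(x\cdot\nabla w+\tfrac12\big(n-\tfrac23\big)w\Big)\Big\|^2=\||\eta|\partial_rw\|^2-\tfrac14\big(n-\tfrac23\big)(n-2)J.
$$
Subtracting, and using $n\ge3$, we get
$$
G-\|Y\|^2\ge\frac{9n^2-36n+28}{36}\,J\ge\frac1{36}J.
$$
Hence $\|Y\|\le G^{\frac12}$ and $G\sim P^2+J$. The proposition, with $C_0=0$, now follows from \eqref{Dequiv}, \eqref{AB}, and \eqref{quad} with $(\alpha_1,\alpha_2)=(\|X\|,G^{\frac12})$.
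\end{proof}

In case (a) with $V=0$, Proposition~\ref{prop:coercive} and \eqref{dPhi} prove \eqref{mono}.

\section{Decay estimates}\label{sec:decay}

\begin{theorem}\label{thm:decay}
Let $u_0\in\Sigma$, $-1<\kappa<2-\sqrt3$ and $\kappa\le\nu$. In case (b) assume also that $\kappa<\frac2{p-1}-\frac n4$. If $V\not\equiv0$, assume also that $\kappa<\nu$. Then
\begin{equation}\label{decay}
\cD[u(t)]+\|u(t)\|_{p+1}^{p+1}+\int V|u(t)|^2\les t^{-1-\kappa},\qquad t\ge1.
\end{equation}
\end{theorem}

If $p>1+\frac2n$, then every sufficiently small $\kappa>0$ is allowed. In case (b) this is because $p<1+\frac8n$.

\begin{proof}[Proof when $V=0$]
Let $Z(t)=t^{1+\kappa}(\cD+N)$. It is locally bounded by Lemma~\ref{lem:mass}. By \eqref{Phi}, \eqref{dPhi} and Proposition~\ref{prop:coercive},
\begin{equation}\label{Zineq}
Z(t)\les|\Phi(1)|+C_0\,t^{1+\kappa}J(t)+C_0\int_1^ts^\kappa J(s)\,ds.
\end{equation}
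In case (a) we have $C_0=0$, and we are done. In case (c), \eqref{rho} and conservation of mass give $J\les t^{-2}$. This suffices since $\kappa<1$.

In case (b) we use the nonlinear term to control $J$. We have $\frac43\cdot\frac{p+1}{p-1}>n$, because $n=1$, or $n=2$ and $p<5$. By \eqref{rho} and H\"older's inequality,
$$
J\les t^{-1}\big\|\la t^{-\frac14}x\ra^{-\frac43}\big\|_{\frac{p+1}{p-1}}\|u\|_{p+1}^2\les t^{-1+\frac{n(p-1)}{4(p+1)}}N^{\frac2{p+1}}.
$$
Therefore
$$
t^{1+\kappa}J\les t^{-\delta}Z^{\frac2{p+1}},\qquad \delta=\frac{p-1}{p+1}\Big(\frac2{p-1}-\frac n4-\kappa\Big)>0.
$$
Now \eqref{Zineq} gives $\sup_{[1,t]}Z\les1+(\sup_{[1,t]}Z)^{\frac2{p+1}}$. Since $p>1$, $Z$ is bounded.
\end{proof}

\section{The Perturbed Evolution}\label{sec:pert}

In this section $n=3$, $\mu=0$ and $V\not\equiv0$, so that also $W\not\equiv0$. The term $(1+\kappa)V$ in \eqref{dPhi} has the wrong sign and need not be small. We remove it by subtracting from $\Phi$ a large multiple of a local virial. For $f\in H^2$ let
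$$
\cQ_R[f]=\int_{B_R}\big(|\Delta f|^2+W|f|^2\big),\qquad \cQ[f]=\int_{\R^3}\big(|\Delta f|^2+W|f|^2\big).
$$

\begin{lemma}\label{lem:poincare}
There are constants $C_V>0$ and $R_0\ge1$ such that, for all $f\in H^2(\R^3)$ and $R\ge R_0$,
\begin{gather}
\cQ[f]\sim\|\Delta f\|^2+|f(0)|^2\sim\|\Delta f\|^2+\int V|f|^2,\label{Q1}\\
\int\big(|\nabla^2f|^2+\la x\ra^{-2}|\nabla f|^2+\la x\ra^{-4}|f|^2\big)\les\cQ[f],\label{Q2}\\
\int V|f|^2\le C_V\big(\cQ_R[f]+R^{-1}\cQ[f]\big).\label{Q3}
\end{gather}
\end{lemma}

\begin{proof}
We have $f(x)-f(0)=-\int k_x(y)\Delta f(y)\,dy$, where $4\pi k_x(y)=|x-y|^{-1}-|y|^{-1}$. By scaling, $\|k_x\|=C|x|^{\frac12}$. Moreover $\|k_x\|_{L^2(|y|>R)}\les|x|R^{-\frac12}$. For $|x|\le R/2$ this follows from $|k_x(y)|\les|x||y|^{-2}$, and for $|x|>R/2$ from the previous bound. Thus
$$
|f(x)-f(0)|^2\les\la x\ra^2\big(\|\Delta f\|_{L^2(B_R)}^2+R^{-1}\|\Delta f\|^2\big).
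$$
Since $\beta>5$, the function $\la x\ra^2(V+W)$ is integrable. Taking $R=1$ and integrating against $V$ and against $W$ gives \eqref{Q1}.

Choose $R_0$ so that $\int_{B_{R_0}}W>0$. Integrating against $W$ over $B_{R_0}$ gives
$$
|f(0)|^2\les\cQ_R[f]+R^{-1}\|\Delta f\|^2,\qquad R\ge R_0.
$$
Integrating against $V$ then gives \eqref{Q3}. Finally, \eqref{Q2} follows from \eqref{Q1} and the Hardy inequalities
$$
\int\frac{|f-f(0)|^2}{|x|^4}\le4\int\frac{|\nabla f|^2}{|x|^2}\le16\int|\nabla^2f|^2=16\|\Delta f\|^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay} when $V\not\equiv0$]
Let $w=e^{-iS}u$ and $\cE=\cD+N+\int W|u|^2$. Note that $|w|=|u|$ and $\cQ[w]\le\cE$. Since $\kappa<\nu$, \eqref{dPhi} and Proposition~\ref{prop:coercive} give a constant $c_1>0$ such that
\begin{equation}\label{V1}
t^{-\kappa}\frac d{dt}\big(t^\kappa\Phi\big)\le-c_1\cE+2\int V|u|^2.
\end{equation}
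Fix $R\ge R_0$ with $2C_V/R\le c_1/4$, and let $K=4C_V$. Given $\eps>0$, we choose $\psi\ge0$, supported in a ball $B_{R'}$, such that
$$
\psi=K\text{ on }B_R,\qquad |x|^k|\nabla^k\psi|\le\eps\quad\text{for }k=1,2,3.
$$
Such a function is obtained by composing a fixed cutoff with a small multiple of $\log(|x|/R)$. By \eqref{comm},
$$
\big|[\Delta,\Lambda]u-2\psi\Delta u\big|\les\eps\big(|\nabla^2u|+\la x\ra^{-1}|\nabla u|+\la x\ra^{-2}|u|\big)\mathbf 1_{B_{R'}}.
$$
Also $\dv b\ge-\eps$. Hence \eqref{locvir} gives, with $C$ independent of $\eps$,
$$
\frac d{dt}A_\psi[u]\ge K\cQ_R[u]-C\eps N-C\eps\int_{B_{R'}}\big(|\nabla^2u|^2+\la x\ra^{-2}|\nabla u|^2+\la x\ra^{-4}|u|^2\big).
$$

We now replace $u$ by $w$. The space $H^2(B_{R'})$ is a Banach algebra containing $L$, and $S=t^{-\frac13}L$. By \eqref{Q2}, for $t\ge1$,
$$
\|u-w\|_{H^2(B_{R'})}\le C_\eps t^{-\frac13}\cQ[w]^{\frac12},\qquad |A_\psi[u]|\le C_\eps\cQ[w].
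$$
Using \eqref{Q2} again, and then \eqref{Q3}, we obtain for $t\ge T(\eps)$
$$
\frac d{dt}A_\psi[u]\ge\frac K2\cQ_R[w]-C\eps\cE\ge2\int V|u|^2-\Big(\frac{c_1}4+C\eps\Big)\cE,
$$
where $C$ is still independent of $\eps$. Fix $\eps$ with $C\eps\le c_1/4$. Combining the last inequality with \eqref{V1}, we find
$$
t^{-\kappa}\frac d{dt}\Big(t^\kappa\big(\Phi-A_\psi[u]\big)\Big)\le\Big(-\frac{c_1}2+\frac{C_\eps}t\Big)\cE\le0
$$
for all large $t$. By \eqref{Phi}, Proposition~\ref{prop:coercive} and \eqref{Q1},
$$
\Phi\gtrsim t\Big(\cD+N+\int V|u|^2\Big)\gtrsim t\,\cQ[w].
$$
Thus $\Phi-A_\psi[u]\ge\frac12\Phi$ for large $t$, and \eqref{decay} follows for such $t$. On bounded time intervals it follows from Lemma~\ref{lem:mass}.
\end{proof}

\begin{rmk}\label{rmk:sign}
\upshape
Positivity of $V$ is not sufficient for Theorem~\ref{thm:main}. On $\R^3$ let $g=\exp(-2\sqrt{144+|x|^2})$ and $\phi=(1-\Delta)^{-1}g$. Then $\phi\sim\la x\ra^{-1}e^{-|x|}$ and
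$$
(1-\Delta^2)\phi=(1+\Delta)g\ge g/2.
$$
For small $\eps>0$, the function $V=\phi^{-1}(1+\Delta)g-\eps^2\phi^2$ is therefore positive and of Schwartz class. With this potential and $\mu=0$, the standing wave $\eps e^{-it}\phi$ solves the cubic equation.
\end{rmk}

\section{Classification of the asymptotic behavior}\label{sec:class}

In this section we prove parts i) and ii) of Theorem~\ref{thm:main}. We write $w=e^{-iS}u$ and
$$
a(t)=U(t)^{-1}u(t).
$$
By Lemma~\ref{lem:free}, $e^{itH_0}u(t)\to u_+$ in $L^2$ if and only if $a(t)\to\Omega u_+$ in $L^2$.

\begin{prop}\label{prop:L2}
Let $p>1+\frac2n$, and let $\kappa>0$ be as in Theorem~\ref{thm:decay}. Then
$$
\|a(t)-a(s)\|\les s^{-\frac\kappa2},\qquad t\ge s\ge1.
$$
\end{prop}

\begin{proof}
Fix $s\ge1$. Let $g=w(s)$ in cases (a) and (c), and $g=\widetilde\chi(s^{-\frac14}x)w(s)$ in case (b). For $t\ge s$ we put
$$
\lambda=s/t,\qquad \zeta(t,x)=\lambda^{\frac n2}g(\lambda x),\qquad z=e^{iS}\zeta.
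$$
In case (b), $z(t)$ is supported in $|x|\ge ts^{-\frac34}\ge t^{\frac14}$. So in all cases $S=S_0$ on the support of $z$, and $z(t)=U(t)h$ with $h(v)=s^{\frac n2}g(sv)$.

We first collect bounds on $z$. In case (b), the derivatives of the cutoff are supported where $|\eta|\sim s^{-\frac14}$ and $\rho\sim s^{-\frac12}$, and $\rho\sim s^{-\frac12}$ on all of $B_{2s^{1/4}}$. It follows that
\begin{equation}\label{zs}
\cD[z(s)]\les\cD[u(s)]\les s^{-1-\kappa},\qquad \|a(s)-h\|^2\les sJ[u(s)]\les s^{-\kappa}.
\end{equation}
In the other cases $z(s)=u(s)$ and $h=a(s)$, so \eqref{zs} holds there too. On the support of $z$ we have $\eta(t,x)=\eta(s,\lambda x)$ and $\rho(t,x)=\lambda\rho(s,\lambda x)$. By scaling, \eqref{decay}, and $\kappa\le\nu$,
\begin{equation}\label{zt}
\cD[z(t)]\les\lambda^2s^{-1-\kappa},\qquad \|z(t)\|_{p+1}^{p+1}=\lambda^{1+\nu}\|g\|_{p+1}^{p+1}\les t^{-1-\kappa}.
\end{equation}
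If $V\not\equiv0$, then \eqref{Q1} and \eqref{decay} give
\begin{equation}\label{zV}
\int V|z(t)|^2\les\lambda^4\|\Delta g\|^2+\lambda^3|g(0)|^2\les\lambda^2s^{-1-\kappa}.
\end{equation}

Next we differentiate $\la a(t),h\ra=\la u(t),z(t)\ra$. Let $\mathsf A=-i(x\cdot\nabla+\frac n2)$, so that $A[f]=\la f,\mathsf Af\ra$. On the support of $z$ we have $S_t+x\cdot\eta/t=S/t$. Hence
$$
-iz_t=S_tz-\frac1te^{iS}\mathsf A\zeta=\frac1t(S-\mathsf A)z.
$$
Together with \eqref{NLS} this gives
\begin{equation}\label{pairing}
i\frac d{dt}\la a(t),h\ra=\cA(u,z)+\la Vu+F(u),z\ra,
\end{equation}
where $\cA(\cdot,\cdot)$ is the Hermitian form on $\Sigma$ associated with $\cA$. This computation is immediate if $w(s)$ is replaced by a function in $C_c^\infty$, and its integrated form extends to $\Sigma$ by density.

By Proposition~\ref{prop:coercive} and polarization, $|\cA(u,z)|\les\cD[u]^{\frac12}\cD[z]^{\frac12}$. We estimate the other terms in \eqref{pairing} by the Cauchy--Schwarz and H\"older inequalities. By \eqref{decay}, \eqref{zt} and \eqref{zV},
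$$
|\la a(t)-a(s),h\ra|\les\int_s^\infty\Big(\tau^{-\frac{1+\kappa}2}\,\frac s\tau\,s^{-\frac{1+\kappa}2}+\tau^{-1-\kappa}\Big)d\tau\les s^{-\kappa}.
$$
Finally, $\|a(t)\|=\|a(s)\|$ by conservation of mass. Using \eqref{zs},
$$
\|a(t)-a(s)\|^2=-2\re\la a(t)-a(s),a(s)\ra\les s^{-\kappa}+s^{-\frac\kappa2}\|a(t)-a(s)\|,
$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
By Proposition~\ref{prop:L2}, $a(t)$ converges in $L^2$ to some $a_+$. Thus $e^{itH_0}u(t)\to u_+:=\Omega^{-1}a_+$ in $L^2$. Since $u$ is bounded in $H^2$, we have $u_+\in H^2$ and the convergence holds weakly in $H^2$. It remains to prove that $\|\Delta u(t)\|\to\|\Delta u_+\|$.

Let $X$ be as in \eqref{conj} with $f=u(t)$. By \eqref{Dequiv} and \eqref{decay}, $\|X\|\les t^{-\frac{1+\kappa}2}$. Hence $\||\eta|^2u\|\les1$ and
$$
\|\Delta u(t)\|=\||\eta|^2u(t)\|+o(1)=\||\xi(v)|^2a(t)\|+o(1).
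$$
In case (b) we used that $\eta$ and $\xi(x/t)$ are both $O(t^{-\frac14})$ where they differ. As $\|\Delta u_+\|=\||\xi(v)|^2a_+\|$, it is enough to show that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{t\to\infty}\int\theta_R|a(t)|^2\,dv=0,\qquad \theta_R(v)=|\xi(v)|^4\widetilde\chi(v/R).
\end{equation}

We apply Lemma~\ref{lem:mass} to $\Theta=\theta_R(x/t)$, for $R,t\ge1$. On its support \eqref{HJ} holds, and uniformly in $R$ we have $|\nabla\Theta|\les|\eta|/t$ and $|\nabla^2\Theta|\les\rho/t$. We write
$$
\Gamma_\Theta u=(\eta\cdot\nabla\Theta)u+e^{iS}\Gamma_\Theta w,\qquad (-4\Delta+2\mu)u=(4|\eta|^2+2\mu)u+4e^{iS}X.
$$
The product of the two leading terms is $t^{-1}(x\cdot\nabla\Theta)|u|^2=-\Theta_t|u|^2$, and it cancels the first term in \eqref{massid}. Therefore
$$
\Big|\frac d{dt}\int\Theta|u|^2\Big|\les\frac1t\|X\|\,\||\eta|^2u\|+\|u\|_{H^2}\|\Gamma_\Theta w\|\les\frac1t\cD^{\frac12}\les t^{-\frac{3+\kappa}2},
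$$
uniformly in $R$. Consequently, for $t\ge s\ge1$,
$$
\int\theta_R|a(t)|^2\le\int\theta_R|a(s)|^2+Cs^{-\frac{1+\kappa}2}.
$$
Letting $t\to\infty$, then $R\to\infty$, and then $s\to\infty$ gives \eqref{tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
Suppose that $a(t)\to a_+$ in $L^2$. Then $a_+\ne0$ by conservation of mass. We claim that $F(a(t))\to F(a_+)$ in $L^q$ for some $q\in[1,2]$.

If $p\le2$, this holds with $q=2/p$. If $2<p\le1+\frac2n$, then $n=1$ and $V=0$, and Theorem~\ref{thm:decay} applies with $\kappa=\nu$. It shows that
$$
\|a(t)\|_{p+1}^{p+1}=t^{1+\nu}\|u(t)\|_{p+1}^{p+1}
$$
is bounded. Thus $a(t)\to a_+$ in $L^p$, and the claim holds with $q=1$.

As $\widehat f$ ranges over $C_c^\infty(\R^n\setminus\{0\})$, so does $\Omega f$. We may therefore choose such an $f$ with $\ell:=\la F(a_+),\Omega f\ra\ne0$. Note that $F(U(t)a)=t^{-1-\nu}U(t)F(a)$. By Lemma~\ref{lem:free},
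$$
i\frac d{dt}\la u,e^{-itH_0}f\ra=t^{-1-\nu}\big(\ell+o(1)\big)+\la Vu,e^{-itH_0}f\ra.
$$
If $V\not\equiv0$, then $n=3$, and the last term is at most $\|V\|\,\|u\|\,\|e^{-itH_0}f\|_\infty\les t^{-\frac32}$. Since $\nu\le0$, it follows that $\la u,e^{-itH_0}f\ra$ is unbounded. This contradicts conservation of mass.
\end{proof}

\section{Dispersive estimates for the cubic equation}\label{sec:cubic}

We now prove Theorem~\ref{thm:main} iii). Thus $n=p=3$, $\mu=0$, and $V$ is rapidly decaying. Besides \eqref{EGT}, we use two known results on the linear flow.

First, the kernel of $e^{-it\Delta^2}$ on $\R^3$ is bounded by $C|t|^{-\frac34}\la|t|^{-\frac14}x\ra^{-1}$, \cite{BKS}. Second, if $V$ is rapidly decaying, $\Delta^2+V$ has no positive eigenvalues, and zero is regular, then the wave operators are bounded on $L^q(\R^3)$ for $1<q<\infty$, by a theorem of Goldberg and Green \cite{GG}.

For $V\ge0$, regularity of zero means the following, \cite{EGT}. Let $G_0$ have kernel $-|x-y|/8\pi$. Then the compression of $1+V^{\frac12}G_0V^{\frac12}$ to the orthogonal complement of $V^{\frac12}$ in $L^2$ is invertible.

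\begin{lemma}\label{lem:linear}
We have $\|e^{-itH}\|_{L^1\to L^\infty}\les|t|^{-\frac34}$, and
\begin{equation}\label{LqL4}
\|e^{-itH}\|_{L^{1/\alpha}\to L^4}\les|t|^{-\frac34(\alpha-\frac14)},\qquad\tfrac34\le\alpha<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=0$. The kernel bound gives the first estimate, and also \eqref{LqL4} with $\alpha=1$. Interpolating the first estimate with the $L^2$ bound gives \eqref{LqL4} with $\alpha=\frac34$. The other values follow by interpolation.

Now let $V\not\equiv0$. Suppose $\phi$ is an eigenfunction of $H$. We apply \eqref{locvir}, without the nonlinear term, to $e^{-itH}\phi$; this needs only $\phi\in H^2$. The left side vanishes. Taking $\psi=\chi(x/k)$ and $k\to\infty$ gives $4\|\Delta\phi\|^2+\int W|\phi|^2=0$, so $\phi=0$. There is no singular continuous spectrum, \cite{Ag}, and so $P_{ac}(H)$ is the identity.

If $\phi\perp V^{\frac12}$, then $f=V^{\frac12}\phi$ has mean zero, and hence $\la G_0f,f\ra=\int|\xi|^{-4}|\widehat f|^2\,d\xi\ge0$. The compression above is therefore bounded below by $1$, and zero is regular. The first estimate is now \eqref{EGT}. The estimate \eqref{LqL4} follows from the free case, the intertwining property, and the $L^q$ bounds on the wave operators.
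\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
Since $u$ is bounded in $H^2\subset L^\infty$, we only consider $t\ge1$. Here $\nu=2$, and $2-\sqrt3>\frac14$. By Theorem~\ref{thm:decay},
\begin{equation}\label{gamma}
\|u(t)\|_4\les\la t\ra^{-\gamma}
\end{equation}
for some $\gamma>\frac5{16}$. We improve $\gamma$ in finitely many steps, using
$$
u(t)=e^{-itH}u_0-i\int_0^te^{-i(t-s)H}F(u(s))\,ds.
$$
For $\frac34\le\alpha\le1$, H\"older's inequality gives
\begin{equation}\label{holder}
\|F(u)\|_{1/\alpha}\le\|u\|^{4\alpha-3}\|u\|_4^{6-4\alpha}.
\end{equation}
For $0<d<1$, $e\ne1$ and $t\ge1$ we have
\begin{equation}\label{conv}
\int_0^t(t-s)^{-d}\la s\ra^{-e}\,ds\les t^{-d}+t^{1-d-e}.
\end{equation}
Since $u_0\in L^1\cap L^2$, we conclude from \eqref{LqL4} that \eqref{gamma} implies the same bound with exponent
$$
\gamma'=\tfrac34\big(\alpha-\tfrac14\big)+\min\big(0,\ (6-4\alpha)\gamma-1\big),
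$$
provided that $\frac34\le\alpha<1$ and $(6-4\alpha)\gamma\ne1$.

First take $\alpha=\frac34$. While $\gamma<\frac13$ we have $\gamma'-\frac5{16}=3(\gamma-\frac5{16})$. We decrease the initial exponent slightly, if necessary, so that no iterate equals $\frac13$. After finitely many steps $\gamma>\frac13$, and one more step gives $\gamma=\frac38$.

Next take $\alpha=0.83$. Then $(6-4\alpha)\cdot\frac38=1.005>1$, so we obtain $\gamma=0.435$. Finally take $\alpha=0.92$. Then $(6-4\alpha)\cdot0.435=1.0092>1$, so we obtain $\gamma=0.5025$.

By \eqref{holder} with $\alpha=1$, we now have $\|F(u(s))\|_1\les\la s\ra^{-1.005}$. Lemma~\ref{lem:linear} and \eqref{conv} yield
$$
\|u(t)\|_\infty\les t^{-\frac34}\|u_0\|_1+\int_0^t(t-s)^{-\frac34}\la s\ra^{-1.005}\,ds\les t^{-\frac34}.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975).

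\bibitem{AHN} K. Aoki, N. Hayashi and P. I. Naumkin, \emph{Global existence of small solutions for the fourth-order nonlinear Schr\"odinger equation}, NoDEA Nonlinear Differential Equations Appl. 23 (2016).

\bibitem{Bar} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984).

\bibitem{BKS} M. Ben-Artzi, H. Koch and J.-C. Saut, \emph{Dispersion estimates for fourth order Schr\"odinger equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

\bibitem{BGTV} N. Burq, V. Georgiev, N. Tzvetkov and N. Visciglia, \emph{$H^1$ scattering for mass-subcritical NLS with short-range nonlinearity and initial data in $\Sigma$}, Ann. Henri Poincar\'e 24 (2023).

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

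\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green, \emph{Dispersive estimates for higher order Schr\"odinger operators with scaling-critical potentials}, arXiv:2308.11745.

\bibitem{EGT} M. B. Erdo\u{g}an, W. R. Green and E. Toprak, \emph{On the fourth order Schr\"odinger equation in three dimensions: dispersive estimates and zero energy resonances}, J. Differential Equations 271 (2021).

\bibitem{FWY} H. Feng, H. Wang and X. Yao, \emph{Scattering theory for the defocusing fourth order NLS with potentials}, Acta Math. Sin. (Engl. Ser.) 34 (2018).

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. 32 (1979).

\bibitem{Gl} R. T. Glassey, \emph{On the asymptotic behavior of nonlinear wave equations}, Trans. Amer. Math. Soc. 182 (1973).

\bibitem{GG} M. Goldberg and W. R. Green, \emph{On the $L^p$ boundedness of the wave operators for fourth order Schr\"odinger operators}, Trans. Amer. Math. Soc. 374 (2021).

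\bibitem{HMN} N. Hayashi, J. A. Mendez-Navarro and P. I. Naumkin, \emph{Scattering of solutions to the fourth-order nonlinear Schr\"odinger equation}, Commun. Contemp. Math. 18 (2016).

\bibitem{IKN} T. Inui, K. Komada and K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{K} V. I. Karpman, \emph{Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations}, Phys. Rev. E 53 (1996).

\bibitem{KS} V. I. Karpman and A. G. Shagalov, \emph{Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion}, Phys. D 144 (2000).

\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equations of fourth order in dimensions $d\ge9$}, J. Differential Equations 251 (2011).

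\bibitem{Nak} H. Nakayama, \emph{Global well-posedness for the fourth-order nonlinear Schr\"odinger equation with potential in the energy-critical case}, arXiv:2603.13892.

\bibitem{P1} B. Pausader, \emph{Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case}, Dyn. Partial Differ. Equ. 4 (2007).

\bibitem{P2} B. Pausader, \emph{The cubic fourth-order Schr\"odinger equation}, J. Funct. Anal. 256 (2009).

\bibitem{PS} B. Pausader and S. Shao, \emph{The mass-critical fourth-order Schr\"odinger equation in high dimensions}, J. Hyperbolic Differ. Equ. 7 (2010).

\bibitem{PX} B. Pausader and S. Xia, \emph{Scattering theory for the fourth-order Schr\"odinger equation in low dimensions}, Nonlinearity 26 (2013).

\bibitem{Str} W. A. Strauss, \emph{Nonlinear scattering theory}, in: Scattering Theory in Mathematical Physics, Reidel, 1974.

\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. (N.S.) 11 (1984).

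\end{thebibliography}

\end{document}
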